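# Exact bounds on repulsive polarons in two-dimensional Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mobile impurity with zero-range attraction to a two-dimensional Fermi sea, keeping any number of particle-hole pairs. For large binding energy $\varepsilon_B$ we prove that a repulsive polaron exists, carries almost all the spectral weight, and has a width bounded by a power of $\varepsilon_F/\varepsilon_B$. At zero temperature there is therefore no dephasing at any order in $1/\ln(\varepsilon_B/\varepsilon_F)$. At the energies needed for saturated ferromagnetism, we show that no interaction strength gives a fully coherent polaron. For equal masses, a sharp line at or above $\varepsilon_F$ has weight at most $17/23$, and more than 2% of the weight always lies below $\varepsilon_F$. These two bounds also hold for narrow resonances. Finally, we derive an exact sum rule over the interaction strength.

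## Introduction

Whether repulsion alone can magnetize itinerant fermions is an old question, which cold atoms pose in a particularly clean form [1–4]. The repulsion between atoms, however, comes from an attractive potential with a bound state, so any ferromagnet lies on an excited branch of the spectrum. The simplest test of this branch is to place one $\downarrow$ atom in a $\uparrow$ Fermi sea. Fully polarized domains require this impurity to form a long-lived repulsive polaron, with an energy high enough to keep it out of the sea [5,6].

In two dimensions (2D), the repulsive polaron was predicted by Schmidt *et al.* [7] and by Ngampruetikorn, Levinsen and Parish [8], and it has since been observed [9,10]. Both calculations keep a single particle-hole pair [11]. Ref. [8] found that, for equal masses, the polaron energy exceeds the Fermi energy $\varepsilon_F$ when the two-body binding energy $\varepsilon_B$ falls below about $2.7\varepsilon_F$. It argued from the residue and an estimated decay rate that saturated ferromagnetism is nevertheless unstable, leaving narrow Feshbach resonances as a possible exception.

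The lifetime itself is disputed. For $\varepsilon_B\gg\varepsilon_F$, the rates estimated in Ref. [8] vanish as powers of $\varepsilon_F/\varepsilon_B$. Adlong *et al.* [12] later concluded that, in both 2D and 3D, the width is dominated by dephasing within the repulsive branch. Their zero-temperature golden-rule argument, transferred from 3D to 2D, gives a much larger width, proportional to $[\ln(\varepsilon_B/\varepsilon_F)]^{-7/2}$.

Such questions are difficult because no variational principle protects an excited branch. Monte Carlo calculations can treat purely repulsive potentials [13]. Determinant methods are exact for a static impurity [14,15] but approximate for a mobile one [16]; see Ref. [17] for a review. Rigorous work on the zero-range model concerns its construction and ground-state energy [18–21], while the rigorous dynamics of Ref. [22] assumes a regular potential and high density. To our knowledge, even the existence of the repulsive polaron has not been proved for a mobile impurity with zero-range interactions in 2D.

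In this Letter, we prove that it exists for every mass ratio when $\varepsilon_B\gg\varepsilon_F$, and that its width is at most a power of $\varepsilon_F/\varepsilon_B$. We then replace the stability argument of Ref. [8] by inequalities for the exact spectral function, valid at every interaction strength and resonance width.

## Methods

We set $\hbar=2m_\uparrow=k_F=1$, so that $\varepsilon_F=1$, and define $r=m_\uparrow/m_\downarrow>0$ and $\ell=\ln(\varepsilon_B/\varepsilon_F)$. The gas occupies a periodic square of area $\Omega$, and the $\uparrow$ momenta are cut off at $\Lambda$. In the frame of the impurity [23], at zero total momentum, the Hamiltonian is

$$H=H_0+g_\Lambda B^\dagger B,\qquad H_0=T+r\mathbf P^2,\qquad B=\frac1{\sqrt\Omega}\sum_{k\le\Lambda}c_{\mathbf k}. \tag{1}$$

Here $\mathbf P=\sum\mathbf k\,c^\dagger_{\mathbf k}c_{\mathbf k}$, and

$$T=\sum_{k>1}(k^2-1)c^\dagger_{\mathbf k}c_{\mathbf k}+\sum_{k\le1}(1-k^2)c_{\mathbf k}c^\dagger_{\mathbf k}\ge0$$

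is the excitation energy of the sea. The coupling is

$$\frac1{g_\Lambda}=\frac{\ell-\ln(1+r)}{4\pi(1+r)}-\frac1\Omega\sum_{1<k\le\Lambda}\frac1{(1+r)k^2}, \tag{2}$$

which becomes the usual renormalization condition [8] as $\Lambda,\Omega\to\infty$.

Let $|0\rangle$ be the undisturbed sea, with density $n=\|B|0\rangle\|^2\to1/4\pi$. We study the spectral function $A(\omega)=\langle0|\delta(\omega-H)|0\rangle$ and write $W(I)$ for its weight in a set $I$ of energies.

All operators are finite matrices. Our constants are independent of $\Lambda$ and $\Omega$, so the bounds constrain the zero-range and thermodynamic limits taken in either order. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $r$.

We use two identities throughout:

$$B^2=0,\qquad H_0c^\dagger_{\mathbf k}=c^\dagger_{\mathbf k}(H_0+e_k+2r\,\mathbf k\cdot\mathbf P),\qquad e_k\equiv(1+r)k^2-1. \tag{3}$$

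The first says that two $\uparrow$ fermions cannot both sit at the impurity.

We also need two estimates at an intermediate cutoff $Q\ge4$. Define $b[F]=\Omega^{-1/2}\sum_{k\le Q}F(\mathbf k)c_{\mathbf k}$, $b=b[1]$ and $K=H_0+1$. The anticommutation relations give $\|b[F]\|^2=\Omega^{-1}\sum|F|^2$. With primed sums running over $2<k\le Q$, the Cauchy–Schwarz inequality gives

$$\frac1{\sqrt\Omega}{\sum}'|F|\,\|c_{\mathbf k}\phi\|\le\Big(\frac1\Omega{\sum}'\frac{|F|^2}{k^2-1}\Big)^{1/2}\|T^{1/2}\phi\|. \tag{4}$$

It follows that, for any state $\phi$,

$$\|b\phi\|\lesssim\sqrt{\ln Q}\,\|K^{1/2}\phi\|,\qquad \|H_0b\phi\|\lesssim Q\|K\phi\|+Q^2\|K^{1/2}\phi\|. \tag{5}$$

For the first bound, use the operator norm for $k\le2$ and Eq. (4) for the other modes. For the second, write $H_0b=bK+(r-1)b[k^2]-2r\,b[\mathbf k]\cdot\mathbf P$. Treat $b[k^2]$ in the same way, and bound $b$ and $b[\mathbf k]$ by their norms.

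## Repulsive polaron

Our first result is as follows. *For each mass ratio there are constants $\gamma,C,\ell_0>0$ such that, for $\ell\ge\ell_0$ and all sufficiently large $\Lambda$ and $\Omega$, there is an energy $E_+$ with*

$$\Big|E_+-\frac{1+r}{\ell}\Big|\le C\,\frac{\ln\ell}{\ell^2}, \tag{6}$$

$$W\big(|\omega-E_+|>\delta\big)\le C\,\frac{\ln(\ell/\delta)}{\ell^2}\qquad\text{for all}\quad e^{-\gamma\ell}\le\delta\le1. \tag{7}$$

Equation (6) confirms the known perturbative energy [8,24]. Equation (7) places all but a fraction $O(1/\ell)$ of the weight within $\varepsilon_F(\varepsilon_F/\varepsilon_B)^\gamma$ of $E_+$. It therefore excludes a linewidth proportional to any power of $1/\ell$. It also implies that the Ramsey contrast $|\langle0|e^{-iHt}|0\rangle|$ remains $1-O(1/\ell)$ up to times $e^{\gamma\ell}/\ell$.

To prove this, we compare $H$ with

$$h=H_0+g_Qb^\dagger b,$$

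which acts on "slow" states, those with no particles above $Q$. We require $\ln Q\le2\gamma\ell$. By Eq. (2),

$$g_Q=\frac{4\pi(1+r)}{\ell-2\ln Q+O(1)}.$$

For small $\gamma$ this coupling is positive and of order $1/\ell$, and $g_Q\ln Q$ is as small as we wish. Equation (5) then gives $H_0\le h\lesssim K$.

We first show that $h$ has a sharp line. We then bound its contact amplitude and use that bound to transfer the line to $H$.

*A sharp line for $h$.* We use the path representation of a mobile impurity [25], in which each path poses an X-ray edge problem [14]. Write $e^{-rt\mathbf P^2}$ as the average of $e^{i\mathbf P\cdot\mathbf x_t}$ over a Brownian path $\mathbf x_t$. By the Trotter formula and Wick's theorem, $S(\tau)=\langle0|e^{-\tau h}|0\rangle$ is the path average of $\Delta_{[0,\tau]}$, where

$$\ln\Delta_{[0,\tau]}=-g_Qn\tau-\sum_{m\ge2}\frac{(-g_Q)^m}{m}\operatorname{Tr}\mathcal G^m. \tag{8}$$

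The kernel, acting on the time interval $[0,\tau]$, is

$$\mathcal G(s,s')=\frac1\Omega\sum_{k\le Q}e^{i\mathbf k\cdot(\mathbf x_s-\mathbf x_{s'})-(k^2-1)(s-s')}\big[\theta(s-s')-n_{\mathbf k}\big],$$

with $n_{\mathbf k}$ the occupation in $|0\rangle$. It is real by the symmetry $\mathbf k\to-\mathbf k$.

Take $\tau\le2Q$ and $\Omega$ large. Dropping the phases gives, for every path,

$$|\mathcal G(s,s')|\lesssim\min\big(Q^2,|s-s'|^{-1}\big),$$

and also $|\mathcal G|\le n$ for $s<s'$. The integral of $|\mathcal G|$ over either argument is therefore at most some $L\lesssim\ln Q$. By Schur's test, $L$ bounds the operator norm as well.

Every closed chain of times contains a backward step. Bounding that factor by $n$ and integrating the others gives $|\operatorname{Tr}\mathcal G^m|\le m\tau nL^{m-1}$. Thus Eq. (8) converges, $\Delta$ is positive, and

$$E\equiv-Q^{-1}\ln S(Q)=g_Qn+O(g_Q^2\ln Q). \tag{9}$$

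Now split $[0,2Q]$ into halves and write $\mathcal G=\mathcal G_d+\mathcal G_o$, where $\mathcal G_o$ connects different halves. Its Hilbert–Schmidt norm obeys

$$\|\mathcal G_o\|_{\rm HS}^2\lesssim\int_0^{2Q}dt\;t\min(Q^4,t^{-2})\lesssim\ln Q.$$

Expand $\operatorname{Tr}(\mathcal G_d+\mathcal G_o)^m$ into $2^m$ terms. The term without $\mathcal G_o$ reproduces the two separate halves, and terms with one $\mathcal G_o$ vanish. Every other term is at most $\|\mathcal G_o\|_{\rm HS}^2L^{m-2}$ in modulus. Summing over $m$,

$$\big|\ln\Delta_{[0,2Q]}-\ln\Delta_{[0,Q]}-\ln\Delta_{[Q,2Q]}\big|\lesssim g_Q^2\ln Q$$

for every path. The last two determinants depend on disjoint Brownian increments, so they are independent and identically distributed. Averaging gives

$$\big\|(e^{-Q(h-E)}-1)|0\rangle\big\|^2=\frac{S(2Q)}{S(Q)^2}-1\lesssim g_Q^2\ln Q. \tag{10}$$

Since $|e^{-x}-1|\ge1-e^{-1}$ for $|x|\ge1$, the weight of $|0\rangle$ at $|h-E|>1/Q$ is $\lesssim g_Q^2\ln Q$.

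*The contact amplitude.* For any slow state $\psi$, put $\xi=g_Qb\psi$. The Pauli principle gives $b\xi=0$, and hence $h\xi=H_0\xi$. We claim that

$$\|K\xi\|\lesssim g_Q\sqrt{\ln Q}\,\|(h+1)^{3/2}\psi\|. \tag{11}$$

We start from a pull-through formula, a standard tool for particles coupled to fields [26]:

$$c_{\mathbf k}h=D_{\mathbf k}c_{\mathbf k}+\Omega^{-1/2}g_Qb,\qquad D_{\mathbf k}=h+e_k+2r\,\mathbf k\cdot\mathbf P. \tag{12}$$

For $k>2$,

$$D_{\mathbf k}=T+g_Qb^\dagger b+r(\mathbf P+\mathbf k)^2+k^2-1\gtrsim h+k^2.$$

The operators $k^2D_{\mathbf k}^{-1}$, $h^{1/2}D_{\mathbf k}^{-1/2}$ and $\mathbf PD_{\mathbf k}^{-1/2}$ therefore have norms $\lesssim1$. So does $(h+1)D_{\mathbf k}^{-1}$, because $h=D_{\mathbf k}-e_k-2r\,\mathbf k\cdot\mathbf P$. Inserting these bounds in

$$D_{\mathbf k}^{-1}=e_k^{-1}\big[1-D_{\mathbf k}^{-1}(h+2r\,\mathbf k\cdot\mathbf P)\big] \tag{13}$$

gives $\|\mathbf PD_{\mathbf k}^{-1}\phi\|\lesssim k^{-2}\|K^{1/2}\phi\|$. In particular,

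$$\|(\mathbf k\cdot\mathbf P)D_{-\mathbf k}^{-1}(\mathbf k\cdot\mathbf P)\xi\|\lesssim\|K\xi\|. \tag{14}$$

Let $b_1$ be the part of $b$ with $k\le2$. Solving Eq. (12) for $c_{\mathbf k}\psi$ and summing over the remaining modes yields

$$\frac\xi{g_Q}+\frac1\Omega{\sum}'D_{\mathbf k}^{-1}\xi=b_1\psi+\frac1{\sqrt\Omega}{\sum}'D_{\mathbf k}^{-1}c_{\mathbf k}h\psi. \tag{15}$$

On the left we apply Eq. (13) and pair $\mathbf k$ with $-\mathbf k$, using $D_{\mathbf k}^{-1}-D_{-\mathbf k}^{-1}=-4rD_{\mathbf k}^{-1}(\mathbf k\cdot\mathbf P)D_{-\mathbf k}^{-1}$. The result is

$${\sum}'D_{\mathbf k}^{-1}\xi={\sum}'\frac1{e_k}\Big\{\xi-D_{\mathbf k}^{-1}\big[H_0-4r^2(\mathbf k\cdot\mathbf P)D_{-\mathbf k}^{-1}(\mathbf k\cdot\mathbf P)\big]\xi\Big\}.$$

Now act on Eq. (15) with $h+1$. The scalar multiples of $\xi$ give a vector of norm at least $\|K\xi\|/g_Q$. By Eq. (14), the rest of the left side has norm $\lesssim\ln Q\,\|K\xi\|$. By Eq. (4), the sum on the right contributes $\lesssim\sqrt{\ln Q}\,\|h^{3/2}\psi\|$.

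For the remaining term, sum Eq. (12) over $k\le2$. This expresses $[h,b_1]$ as a bounded multiple of $g_Qb$, plus bounded operators multiplying $1$ and $\mathbf P$. Hence $\|(h+1)b_1\psi\|\lesssim\|(h+1)\psi\|+\|\xi\|$. Altogether,

$$\|K\xi\|\lesssim g_Q\ln Q\,\|K\xi\|+g_Q\sqrt{\ln Q}\,\|(h+1)^{3/2}\psi\|.$$

For small $\gamma$ the first term can be absorbed on the left, which proves Eq. (11).

*Restoring the fast modes.* Divide the modes $Q<k\le\Lambda$ into shells $\mathcal S_j$ with $Q_j<k\le2Q_j$, where $Q_j=2^jQ$. For each nonempty shell put

$$d_j^\dagger=\frac{\sqrt\Omega}{|\mathcal S_j|}\sum_{\mathbf k\in\mathcal S_j}c^\dagger_{\mathbf k},$$

so that $\{B,d_j^\dagger\}=1$. Define also

$$a_k=\frac{\Omega^{-1/2}}{(1+r)k^2},\qquad R_k=\frac1{H_0+(1+r)k^2},\qquad \boldsymbol\zeta_k=b\,\mathbf PR_k\xi,$$

all of which depend only on $|\mathbf k|$. We dress $\psi$ as

$$\Psi=\psi-\sum_{k>Q}a_kc^\dagger_{\mathbf k}(1-2r\,\mathbf k\cdot\mathbf PR_k)\xi+\Theta,\qquad \Theta=2r\sum_jd_j^\dagger\sum_{\mathbf k\in\mathcal S_j}a_kc^\dagger_{\mathbf k}\,\mathbf k\cdot\boldsymbol\zeta_k. \tag{16}$$

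When $B$ acts on $\Psi$, the sums odd in $\mathbf k$ vanish, as do $b\xi$ and $b\boldsymbol\zeta_k$. The second term produces $-2r\sum a_kc^\dagger_{\mathbf k}\mathbf k\cdot\boldsymbol\zeta_k$, which $B\Theta$ cancels. By Eq. (2), what remains is exactly

$$B\Psi=\Big(\frac1{g_Q}-\frac1{\sqrt\Omega}\sum_{k>Q}a_k\Big)\xi=\frac{\xi}{g_\Lambda}.$$

Thus $H\Psi=H_0\Psi+B^\dagger\xi$, and Eq. (3) gives

$$H\Psi-h\psi=-\sum_{k>Q}a_kc^\dagger_{\mathbf k}\big[H_0-1-(2r\,\mathbf k\cdot\mathbf P-1)\,2r\,\mathbf k\cdot\mathbf PR_k\big]\xi+H_0\Theta. \tag{17}$$

The terms of this sum are mutually orthogonal. The bracket acting on $\xi$ has norm $\lesssim\|K\xi\|$, and $\sum_{k>Q}a_k^2\lesssim Q^{-2}$. The sum therefore has norm $\lesssim\|K\xi\|/Q$. The same bound holds for the second term of $\Psi$.

It remains to bound $\Theta$. Different shells give orthogonal contributions. Moving $H_0$ past the two creation operators of shell $j$ produces a function of $T$ and $\mathbf P$ that is $\lesssim H_0+Q_j^2$. Consequently,

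$$\|K\Theta\|^2\lesssim\sum_jQ_j^{-2}\max_{\mathbf k\in\mathcal S_j}\|(H_0+Q_j^2)\boldsymbol\zeta_k\|^2.$$

For $\phi=\mathbf PR_k\xi$ we have $\|K^{1/2}\phi\|\lesssim Q_j^{-2}\|K\xi\|$ and $\|K\phi\|\lesssim Q_j^{-1}\|K\xi\|$. Equation (5) then bounds each maximum by a constant times $\ln Q\,\|K\xi\|^2$. Summing over $j$ and using Eq. (11), we obtain

$$\|\Psi-\psi\|+\|H\Psi-h\psi\|\lesssim\frac{g_Q\ln Q}{Q}\,\|(h+1)^{3/2}\psi\|, \tag{18}$$

uniformly in $\Lambda$.

*Completing the proof.* For $e^{-\gamma\ell}/3\le\delta\le1$, choose $Q=\ell/\delta$. This satisfies $\ln Q\le2\gamma\ell$ for large $\ell$. Let $\psi$ be the projection of $|0\rangle$ onto $|h-E|\le1/Q$. Equations (10) and (18) give

$$\big\||0\rangle-\Psi\big\|\lesssim\frac{\sqrt{\ln Q}}{\ell},\qquad\|(H-E)\Psi\|\lesssim\frac1Q.$$

Therefore

$$\sqrt{W(|\omega-E|>\delta)}\le\big\||0\rangle-\Psi\big\|+\frac{\|(H-E)\Psi\|}{\delta}\lesssim\frac{\sqrt{\ln(\ell/\delta)}}{\ell}.$$

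The center $E=E(\delta)$ depends on $\delta$. For large $\ell$, however, each of these windows holds more than half the weight, so any two overlap. Let $E_+$ be the center of the narrowest one. Then $|E(\delta)-E_+|\le2\delta$, and Eq. (7) follows from the window of half-width $\delta/3$. Taking $\delta=\ell^{-2}$ in Eq. (9) gives Eq. (6).

## Itinerant ferromagnetism

We now turn to arbitrary interactions and adopt the criterion of Ref. [8]. When two polarized domains have equal pressure, moving a $\downarrow$ atom into the $\uparrow$ domain costs energy only if its final energy exceeds $E_c=\sqrt r$. We ask how much spectral weight can lie above $E_c$, and how sharp it can be.

The idea is to use states in which no fermion touches the impurity, since these are insensitive to the interaction. They are continuum relatives of the projected states used to test Nagaoka ferromagnetism [27], although we use them to bound spectral weights rather than a ground-state energy. Define

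$$\chi=\frac{4\pi}{\sqrt\Omega}\sum_{k>1}f(k^2)\,c^\dagger_{\mathbf k}B|0\rangle,\qquad\frac{4\pi}\Omega\sum_{k>1}f(k^2)=1.$$

Because $B^2=0$, the state $\varphi=|0\rangle-\chi$ obeys $B\varphi=0$. Hence

$$H\varphi=-H_0\chi\qquad\text{for every }\ell. \tag{19}$$

A pair with particle $\mathbf k$ and hole $\mathbf q$ has energy $r(\mathbf k-\mathbf q)^2+k^2-q^2$. Averaging over the hole and letting $\Lambda,\Omega\to\infty$, we have $\int_1^\infty f\,dx=1$, $\|\chi\|^2=\int_1^\infty f^2dx$, and

$$M(E)\equiv\|(H_0-E)\chi\|^2=\int_1^\infty\!dx\,f(x)^2\Big\{\Big[(1+r)x+\frac{r-1}2-E\Big]^2+r^2x+\frac{(r-1)^2}{12}\Big\}. \tag{20}$$

The corrections to these limits do not depend on $\ell$.

Suppose that the window $|\omega-E|\le\Gamma$, with $E>0$, carries weight $Z$. Equation (19) gives

$$E|0\rangle=-(H-E)\varphi-(H_0-E)\chi.$$

Take the overlap with the normalized projection of $|0\rangle$ onto the window. This vector has component $\sqrt Z$ along $|0\rangle$ and $\sqrt{1-Z}$ orthogonal to it, while $(H_0-E)\chi$ is orthogonal to $|0\rangle$. Thus

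$$E\sqrt Z\le\sqrt{(1-Z)M(E)}+\Gamma\sqrt{1+\|\chi\|^2}. \tag{21}$$

No line shape has been assumed.

Choose $f=x^{-2}$, so that $\|\chi\|^2=1/3$. For equal masses, $M(E)=\frac92-2E+\frac13E^2$. The ratio $M(E)/E^2$ is convex in $1/E$, so for $E\ge1$ it is at most the larger of its endpoint values, $17/6$ and $1/3$. We conclude that *for equal masses, at any interaction strength and any $E\ge\varepsilon_F$,*

$$\sqrt Z\le\sqrt{\tfrac{17}6(1-Z)}+\frac{2\Gamma}{\sqrt3\,E}. \tag{22}$$

A sharp polaron at these energies has $Z\le17/23<0.74$. A peak holding 90% of the weight needs a half-width $\Gamma\ge0.36E$. For a $^{40}$K impurity in a $^6$Li sea, $r=6/40$ and $M(E_c)<0.64$, so a sharp line at or above $E_c$ has $Z<0.82$.

The missing weight could conceivably lie at still higher energies, where it would not harm the domains. This is also excluded. *At every interaction strength,*

$$W(\omega<E_c)\ge w_0(r)>0,\qquad\text{and}\qquad W(\omega<\varepsilon_F)>0.02\ \text{ for }r=1, \tag{23}$$

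*where $w_0$ depends only on the mass ratio.*

To see this, let $w=W(\omega<E_c)$, which we may assume is less than 1, and let $\Pi$ project onto $H\ge E_c$. For $\kappa>-E_c$ put $\Phi=(H+\kappa)^{-1}\Pi|0\rangle$. Define $u(\kappa)$ by

$$\langle0|\Phi\rangle=\frac{1-w}{\kappa+1/u},$$

so that $0<u\le1/E_c$. Equation (19) implies

$$\langle0|H\Phi\rangle=\langle\chi|\Pi|0\rangle-\langle(H_0+\kappa)\chi|\Phi\rangle.$$

The left side equals $(1-w)/(1+\kappa u)$. On the right, only the parts of $\Pi|0\rangle$ and $\Phi$ orthogonal to $|0\rangle$ contribute. Their squared norms are

$$w(1-w)\qquad\text{and}\qquad\frac{(1-w)(wu^2-u')}{(1+\kappa u)^2},$$

where $u'=du/d\kappa$ and we used $\|\Phi\|^2=-\partial_\kappa\langle0|\Phi\rangle$. The Cauchy–Schwarz inequality gives

$$\sqrt{1-w}\le(1+\kappa u)\sqrt w\,\|\chi\|+\sqrt{(wu^2-u')\,M(-\kappa)}. \tag{24}$$

Now choose $f=2y/(2x+\kappa+\frac12)^2$ with $y=\kappa+\frac52$. Then $\|\chi\|^2=2/(3y)$, and $M(-\kappa)\lesssim y$ for $\kappa\ge0$. For $w=0$, Eq. (24) would give $-u'\gtrsim1/y$, driving $u$ negative within a finite range of $\kappa$ fixed by $r$. On that range the corrections vanish uniformly as $w\to0$. The contradiction therefore persists for $w$ below some $w_0(r)>0$.

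For $r=1$, Eq. (20) gives $M(-\kappa)\le2y$ for all $\kappa>-1$. Suppose that $w\le0.02$. We compare $u$ with

$$U=1-\tfrac14\ln(2y/3),$$

which falls from 1 at $\kappa=-1$ to zero at a finite $\kappa$. Whenever $\kappa\le0$ or $u\le U$, we have

$$u\sqrt y\le1.67,\qquad\frac{1+\kappa u}{\sqrt y}\le1.74.$$

For $\kappa\le0$ these bounds follow from $u\le1$. For $\kappa>0$, note that $U\sqrt y=\sqrt{3/2}\,Ue^{2(1-U)}<1.665$ and

$$\frac{1+\kappa U}{\sqrt y}=U\sqrt y+\frac{1-5U/2}{\sqrt y}.$$

The last term is positive only for $U<2/5$, where the two terms are below $1.627$ and $0.111$, respectively. Equation (24) now yields

$$-2yu'\ge\big(\sqrt{0.98}-1.74\sqrt{0.04/3}\big)^2-0.04\,(1.67)^2>0.51.$$

Since $-2yU'=1/2$, the function $u$ stays below $U$ and must reach zero, which is impossible. The strict margin absorbs the finite-size corrections on this bounded range of $\kappa$. This proves Eq. (23).

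Equations (21)–(24) use only Eq. (19) and the self-adjointness of $H$. They therefore hold unchanged for a two-channel model of any resonance width, whose conversion term is proportional to $B$ and annihilates $\varphi$. A narrow resonance thus cannot produce a fully coherent polaron above $E_c$. The bounds also hold for zero-range interactions in a quasi-2D gas prepared in its lowest transverse mode, since the wave function $\varphi$ still vanishes at contact.

Finally, for the Hamiltonian (1), the weight at any energy can be found exactly once it is integrated over the interaction strength:

$$\int_{-\infty}^\infty d\ell\,A(\omega)=\frac{(1+r)\,\varepsilon_F}{\omega^2}\qquad(\omega\neq0). \tag{25}$$

This identity between measures holds at every $\Lambda$ and $\Omega$, with $\varepsilon_F$ read as $2\pi n/m_\uparrow$. It is an application of spectral averaging, a technique from localization theory [28].

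To derive it, put $\alpha=1/g_\Lambda$, $v=B|0\rangle$ and $X=B(z-H_0)^{-1}B^\dagger$, where $z=E+i\eta$ and $\eta>0$. The resolvent identity gives

$$\langle0|(z-H)^{-1}|0\rangle=\frac1z+\frac{t}{z^2},\qquad t=\langle v|(\alpha-X)^{-1}|v\rangle.$$

On the range of $B$, the imaginary part of $X$ is strictly negative. Hence $t$ is a rational function of $\alpha$ with all its poles in the lower half-plane, and $t\simeq n/\alpha$ at infinity. Closing the contour above gives $\int d\alpha\,\operatorname{Im}t=-\pi n$. On the other hand,

$$-\operatorname{Im}t=\int d\omega\,\frac{\eta\,\omega^2A(\omega)}{(\omega-E)^2+\eta^2}.$$

A positive measure is determined by its Poisson transform, so $\int d\alpha\,\omega^2A(\omega)=n$. Equation (25) follows from $d\ell=4\pi(1+r)\,d\alpha$.

For equal masses this gives $\int d\ell\,W(\omega>\varepsilon_F)=2$. The values of $\ln(\varepsilon_B/\varepsilon_F)$ at which a weight $Z$ or more lies above $\varepsilon_F$ thus occupy a total length of at most $2/Z$.

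## Concluding remarks

Our results concern a single impurity injected at rest into a sea at zero temperature. They do not address the finite-momentum minimum of Refs. [7,8], or the thermal broadening and 3D widths studied in Ref. [12]. The exponent $\gamma$ is positive but has not been evaluated, so Eq. (7) bounds the width without determining it. The constants in Eqs. (22) and (23) are not optimized. Those equations make the single-impurity test of ferromagnetism exact, but they do not give the rate at which a domain wall dissolves.

To conclude, the repulsive polaron exists in the full 2D many-body problem, and for weak repulsion its width vanishes faster than any power of the effective coupling. At the energies required for saturated ferromagnetism, it must lose weight or broaden, and a fixed fraction of the spectrum always remains below threshold. The bounds (22) and (23) and the sum rule (25) contain no adjustable parameters and can be tested by radiofrequency injection spectroscopy.

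## References

[1] G.-B. Jo *et al.*, Science **325** (2009) 1521.

[2] D. Pekker *et al.*, Phys. Rev. Lett. **106** (2011) 050402.

[3] C. Sanner *et al.*, Phys. Rev. Lett. **108** (2012) 240404.

[4] G. Valtolina *et al.*, Nat. Phys. **13** (2017) 704.

[5] X. Cui and H. Zhai, Phys. Rev. A **81** (2010) 041602.

[6] P. Massignan and G. M. Bruun, Eur. Phys. J. D **65** (2011) 83.

[7] R. Schmidt, T. Enss, V. Pietilä and E. Demler, Phys. Rev. A **85** (2012) 021602.

[8] V. Ngampruetikorn, J. Levinsen and M. M. Parish, EPL **98** (2012) 30005.

[9] M. Koschorreck *et al.*, Nature **485** (2012) 619.

[10] N. Darkwah Oppong *et al.*, Phys. Rev. Lett. **122** (2019) 193604.

[11] F. Chevy, Phys. Rev. A **74** (2006) 063628.

[12] H. S. Adlong *et al.*, Phys. Rev. Lett. **125** (2020) 133401.

[13] R. Bombín *et al.*, Phys. Rev. A **100** (2019) 023608.

[14] P. Nozières and C. T. De Dominicis, Phys. Rev. **178** (1969) 1097.

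[15] R. Schmidt *et al.*, Rep. Prog. Phys. **81** (2018) 024401.

[16] E. Ramos Rodríguez, E. Dizer, X. Chen and R. Schmidt, arXiv:2608.30539.

[17] P. Massignan *et al.*, Rev. Mod. Phys. **98** (2026) 035002.

[18] M. Griesemer and U. Linden, arXiv:1709.02691.

[19] M. Griesemer and U. Linden, arXiv:1805.07229.

[20] D. Mitrouskas, arXiv:2012.09621.

[21] Y. Goto, arXiv:2612.22150.

[22] M. Jeblick, D. Mitrouskas, S. Petrat and P. Pickl, Commun. Math. Phys. **356** (2017) 143.

[23] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90** (1953) 297.

[24] P. Bloom, Phys. Rev. B **12** (1975) 125.

[25] A. Rosch and T. Kopp, Phys. Rev. Lett. **75** (1995) 1988.

[26] J. Fröhlich, Ann. Inst. Henri Poincaré A **19** (1973) 1.

[27] B. S. Shastry, H. R. Krishnamurthy and P. W. Anderson, Phys. Rev. B **41** (1990) 2375.

[28] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39** (1986) 75.
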